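# Calibration yields a common prior: a short proof of the Phade–Anantharam convergence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phade and Anantharam proved that when players with cumulative prospect theory (CPT) preferences best respond to calibrated forecasts, the empirical distribution of play converges to the set of mediated CPT correlated equilibria. We prove the full theorem using one triangle inequality, Carathéodory's theorem, and a subdivision of the unit interval. The proof needs no preliminary characterization of the equilibrium set and no formula for the mediator. We also give a short proof of their other principal result, that no-regret learning can be impossible under CPT, and strengthen it to an almost-sure statement.

## 1. Known results and what is new

Foster and Vohra [3] proved that expected-utility players who best respond to calibrated forecasts converge, in empirical distribution, to the set of correlated equilibria. Phade and Anantharam [1] (see also [2]) showed that this fails for CPT players if correlated equilibrium is taken in Keskin's sense [5]. They introduced the larger set of *mediated* CPT correlated equilibria and proved two results.

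- **Their main theorem** [1, §3]: calibrated learning converges to the set of mediated CPT correlated equilibria. The proof rests on a three-part lemma characterizing that set.
- **An impossibility result** [1, §4]: in a certain $2\times4$ game, one player has no no-regret strategy. The proof uses nine lemmas.

These are the simplest proofs of the two results that I know of. All comparisons below refer to the arXiv text of [1].

**What is new.**

1. Section 3 gives a shorter proof of the main theorem, with the same hypotheses and conclusion. It uses no result from [1]. The idea is to follow each player's belief about the *whole* action profile, including her own action. Calibration makes every limit of play an average of such beliefs, for each player at once. The limit is therefore a common prior, and the beliefs themselves can serve as the mediator's signals. Section 4 lists the steps this removes.
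2. Section 5 replaces the nine lemmas by a compactness argument and a second-moment bound. The lower bound on the probability of regret improves from a constant below $1/16$ to a quantity tending to $1$ geometrically.

**Credit for ingredients.** Grouping rounds by forecast goes back to [3]. That a player's priors form the convex hull of her posteriors is the splitting lemma of Aumann and Maschler [6], and Samet [7] used this fact to study common priors. Representing signals by subdivisions of an interval follows Green and Stokey [8] and Gentzkow and Kamenica [9]. For expected utility, convex hulls of best-response product distributions are used in [10, 11]. Such products also occur as an auxiliary device inside the lemma of [1]. Convex hulls of best-response regions are used for a single receiver with nonlinear preferences in [12]. The contribution here is the short route through these ingredients.

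## 2. Definitions and statement

There are $n$ players with finite action sets $A_i$ and payoffs $x_i:A\to\mathbb R$, where $A=\prod_iA_i$. Put $A_{-i}=\prod_{j\ne i}A_j$. We write $\Delta(S)$ for the set of distributions on a finite set $S$, $\delta_s$ for the point mass at $s$, and $(z\otimes z')(s,y)=z(s)z'(y)$. The norm $\|\cdot\|$ is the $\ell^1$ norm; the choice of norm does not affect convergence.

**Preferences.** Player $i$ has a value function $v_i$, which vanishes at her reference point. She also has continuous increasing weighting functions $w_i^\pm:[0,1]\to[0,1]$ that fix $0$ and $1$. The CPT value of an action $s\in A_i$ under a belief $q\in\Delta(A_{-i})$ is

$$
V_i(s,q)=\int_0^\infty w_i^+\big(q\{u>z\}\big)\,dz-\int_0^\infty w_i^-\big(q\{u<-z\}\big)\,dz,
\qquad u=v_i(x_i(s,\cdot)).
$$

For fixed $s$ this is a finite linear combination of terms $w_i^\pm(q(E))$ with $E\subseteq A_{-i}$, so it is continuous in $q$. Theorem 1 uses no other property of CPT. We call $s$ a *best response* to $q$ if it maximizes $V_i(\cdot,q)$.

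**Mediated equilibria.** A mediator draws a signal profile from a distribution $\psi$ on a product $\prod_iB_i$ of finite sets, and tells player $i$ only her own signal $b_i$. The players then choose actions independently according to strategies $\sigma_i:B_i\to\Delta(A_i)$.

The pair $(\psi,\sigma)$ is an *equilibrium* if the following holds for every player $i$ and every signal $b_i$ of positive probability: each action in the support of $\sigma_i(b_i)$ is a best response to the conditional law of the opponents' actions given $b_i$. The law of the action profile in such an equilibrium is a *mediated CPT correlated equilibrium*. Let $D\subseteq\Delta(A)$ be the set of these laws.

**Learning.** In round $\tau$, player $i$ makes a forecast $q_i^\tau\in\Delta(A_{-i})$ and plays $a_i^\tau=f_i(q_i^\tau)$. Here $f_i$ is a fixed map that selects a best response to each belief. The empirical distribution of play and the calibration error of player $i$ are

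$$
\xi^t=\frac1t\sum_{\tau\le t}\delta_{a^\tau},
\qquad
c_i(t)=\frac1t\sum_q\Big\|\sum_{\tau\le t:\ q_i^\tau=q}\big(\delta_{a_{-i}^\tau}-q\big)\Big\|,
$$

where $q$ runs over the forecasts made up to round $t$. Player $i$ is *calibrated* if $c_i(t)\to0$. This is the definition in [1]: $c_i(t)$ is the sum of the finitely many calibration scores used there, one for each element of $A_{-i}$.

> **Theorem 1** (Phade and Anantharam). If every player is calibrated, then $\operatorname{dist}(\xi^t,D)\to0$.

We use one textbook fact, which [1] also uses. Its proof is included for completeness.

> **Carathéodory's theorem.** If $K\subseteq\Delta(A)$, every $\mu\in\operatorname{conv}K$ is a convex combination of at most $|\operatorname{supp}\mu|$ points of $K$. If $K$ is compact, so is $\operatorname{conv}K$.

*Proof.* Write $\mu=\sum_j\lambda_jp_j$ as a convex combination with the fewest terms. A nontrivial relation $\sum_jh_jp_j=0$ would have $\sum_jh_j=0$, so subtracting a suitable multiple of $h$ from $\lambda$ would remove a term. Hence the $p_j$ are linearly independent. They vanish outside $\operatorname{supp}\mu$, which gives the bound. It follows that $\operatorname{conv}K$ is a continuous image of $\Delta(\{1,\dots,|A|\})\times K^{|A|}$. ∎

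## 3. Proof of Theorem 1

Since $\Delta(A)$ is compact, it suffices to show that every limit point $\mu$ of $(\xi^t)$ lies in $D$. Put

$$
K_i=\{\delta_s\otimes q:\ s\in A_i\text{ is a best response to }q\in\Delta(A_{-i})\}\subseteq\Delta(A).
$$

This set is compact because $V_i$ is continuous.

**Step 1: $\mu$ is an average of each player's beliefs.** Group the rounds by player $i$'s forecast and apply the triangle inequality:

$$
\Big\|\xi^t-\frac1t\sum_{\tau\le t}\delta_{a_i^\tau}\otimes q_i^\tau\Big\|
=\frac1t\Big\|\sum_q\delta_{f_i(q)}\otimes\sum_{\tau\le t:\ q_i^\tau=q}\big(\delta_{a_{-i}^\tau}-q\big)\Big\|
\le c_i(t).
\tag{1}
$$

Each $\delta_{a_i^\tau}\otimes q_i^\tau$ lies in $K_i$, the set $\operatorname{conv}K_i$ is compact, and $c_i(t)\to0$. Hence $\mu\in\operatorname{conv}K_i$. So for each $i$ there are a finite set $B_i\subseteq K_i$ and positive weights $\lambda_i(b)$, summing to $1$, with

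$$
\mu=\sum_{b\in B_i}\lambda_i(b)\,b.
\tag{2}
$$

**Step 2: use the beliefs as signals.** Cut $[0,1)$ into intervals $I_a$ of length $\mu(a)$, one for each $a\in A$. Separately for each player $i$, cut every $I_a$ into pieces labelled by $b\in B_i$, giving piece $b$ the length $\lambda_i(b)\,b(a)$. By (2), the pieces fill $I_a$ exactly.

The mediator draws a uniform point of $[0,1)$. Let $\alpha$ be the profile whose interval contains the point. Player $i$'s signal $\beta_i\in B_i$ is the label of her piece containing the point, and $\psi$ is the law of $(\beta_1,\dots,\beta_n)$. By construction,

$$
\Pr(\alpha=a,\ \beta_i=b)=\lambda_i(b)\,b(a).
\tag{3}
$$

Thus, given $\beta_i=b$, the profile $\alpha$ has law $b$. Writing $b=\delta_s\otimes q$, this says that $\alpha_i=s$ almost surely and that $\alpha_{-i}$ has conditional law $q$.

Let each player play $s$ on receiving the signal $\delta_s\otimes q$. The profile played is then almost surely $\alpha$, whose law is $\mu$. A player who receives $\delta_s\otimes q$ faces the distribution $q$, and $s$ is a best response to $q$ by the definition of $K_i$. Hence $\mu\in D$. ∎

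## 4. Comparison and by-products

Both proofs use calibration to reach a convex hull and then turn a convex combination into signals. They differ in the work needed to do so.

| Task | Proof in [1] | Proof above |
|---|---|---|
| Use calibration | Condition on each own action, bound its frequency away from zero along a subsequence, and pass to the limit in a ratio | Inequality (1), valid at every $t$ |
| Relate conditional and joint distributions | Prove two inclusions between convex hulls, one of them in three cases | Not needed |
| Define the mediator | Decompose one conditional law per player and action, then define $\psi$ by a normalized $n$-fold product | Cut an interval according to (2) |
| Verify equilibrium | Compute the normalizing sum, the signal marginals, the outcome law and the posteriors | Identity (3), true by construction |

The saving in the first two rows comes from never dividing by the frequency of an action. The saving in the last two comes from observing that player $i$'s incentives depend only on the joint law of $(\alpha,\beta_i)$. The dependence between different players' signals never has to be computed.

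The companion statements in [1] now follow directly. None of them was used above.

**(a) One calibrated player.** By (1), $\operatorname{dist}(\xi^t,\operatorname{conv}K_i)\le c_i(t)$ for every $t$, whatever the other players do.

In [1] the target set is written $\operatorname{conv}C(\Gamma,i)$. Here $C(\Gamma,i)$ consists of those $\mu$ for which every action $s$ with $\mu_i(s)>0$ is a best response to $\mu(\cdot\mid s)$. Since $K_i\subseteq C(\Gamma,i)\subseteq\operatorname{conv}K_i$, the two convex hulls coincide.

**(b) The characterization $D=\bigcap_i\operatorname{conv}K_i$.** Step 2 proves the inclusion $\supseteq$. Conversely, in any equilibrium, the law of the action profile given player $i$'s signal and action belongs to $K_i$. Averaging over her signal and action proves $\subseteq$.

**(c) Few signals and pure strategies.** By (b), Carathéodory's theorem and Step 2, every $\mu\in D$ is implemented in pure strategies with at most $|\operatorname{supp}\mu|\le|A|$ signals per player.

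**(d) Randomized forecasts.** Theorem 1 holds for each sequence of play separately. There are randomized forecasting schemes that are almost surely calibrated against arbitrary opponents ([4]; see [13] for the almost-sure form). If all players best respond to such schemes, play converges to $D$ almost surely.

## 5. No-regret learning fails almost surely

This section is independent of Sections 3 and 4. The game and player 2's strategy are those of [1], where the game is adapted from [5].

**The game.** Player 1 has reference point $0$, the identity value function, and weighting function $w(p)=\exp(-\sqrt{-\ln p})$. Put $\gamma=1/w(1/2)$. Her payoffs are:

| | I | II | III | IV |
|---|---|---|---|---|
| action 0 | $2\gamma$ | $\gamma+1$ | $0$ | $1$ |
| action 1 | $1.99$ | $1.99$ | $1.99$ | $1.99$ |

Player 2's payoffs play no role. We have $V_1(1,q)=1.99$ and

$$
V_1(0,q)=(\gamma-1)\,w(q_{\rm I})+\gamma\,w(q_{\rm I}+q_{\rm II})+w(q_{\rm I}+q_{\rm II}+q_{\rm IV}).
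$$

Let $o=(\frac12,0,\frac12,0)$ and $e=(0,\frac12,0,\frac12)$. Then $V_1(0,o)=V_1(0,e)=2$. The bounds $\gamma<2.3$, $w(1/4)<0.31$ and $w(3/4)<0.585$ give $V_1(0,\frac{o+e}2)<1.988$. Therefore:

$$
\text{action 0 is strictly better against }o\text{ and against }e;\quad
\text{action 1 is strictly better against }\tfrac{o+e}2.
\tag{4}
$$

**Regret.** For $\mu\in\Delta(A)$ and $s\in\{0,1\}$, let

$$
R_s(\mu)=\mu_1(s)\,\Big[V_1\big(1-s,\mu(\cdot\mid s)\big)-V_1\big(s,\mu(\cdot\mid s)\big)\Big]^+,
$$

with $R_s(\mu)=0$ if $\mu_1(s)=0$. The bracket is bounded, and it is continuous where $\mu_1(s)>0$. Hence $R_s$ is continuous on all of $\Delta(A)$.

The number $R_s(\xi^t)$ is the positive part of the CPT regret, as defined in [1], for having played $s$. A *no-regret strategy* makes $R_0(\xi^t)$ and $R_1(\xi^t)$ tend to $0$ almost surely against every strategy of player 2.

**Player 2's strategy.** Fix an integer $T>2$. In round $\tau$, player 2 draws her action from a distribution $m^\tau$ using fresh randomness. Here $m^\tau=e$ if $T^j<\tau\le2T^j$ for some integer $j\ge0$, and $m^\tau=o$ otherwise.

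> **Theorem 2.** There are $\varepsilon>0$ and $T_0$ such that the following holds for every integer $T\ge T_0$, every strategy of player 1, and every $k\ge1$. With $N=T^{k+1}$,
> $$
> \Pr\Big(R_1(\xi^N)+R_1(\xi^{2N})+R_0(\xi^{2N})>\varepsilon\Big)\ge1-T^{-k}.
> $$
> Consequently, $\limsup_{t\to\infty}\max_sR_s(\xi^t)\ge\varepsilon/3$ almost surely, and player 1 has no no-regret strategy.

In [1], the same sum is shown to exceed a positive constant with probability greater than a constant $\tilde\delta<1/16$, for suitable $T$ and all large $k$.

*Proof.* For $X,Y\in\Delta(A)$, put $M=(X+Y)/2$ and

$$
\Phi(X,Y)=R_1(X)+R_1(M)+R_0(M).
$$

First suppose that $X=\pi\otimes o$ and $Y=\pi'\otimes e$, with $\pi,\pi'\in\Delta(\{0,1\})$. By (4):

- if $\pi(1)>0$, then $X(\cdot\mid1)=o$, so $R_1(X)>0$;
- if $\pi(1)=0<\pi'(1)$, then $M(\cdot\mid1)=e$, so $R_1(M)>0$;
- if $\pi(1)=\pi'(1)=0$, then $M(\cdot\mid0)=\frac{o+e}2$, so $R_0(M)>0$.

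These pairs form a compact set on which the uniformly continuous function $\Phi$ is positive. So there are $\varepsilon>0$ and $r\in(0,1]$ such that $\Phi(X,Y)>\varepsilon$ whenever, for some $\pi$ and $\pi'$,

$$
\|X-\pi\otimes o\|_2\le r
\quad\text{and}\quad
\|Y-\pi'\otimes e\|_2\le r.
\tag{5}
$$

Put $T_0=4/r^2$. Now let $X$ and $Y$ be the empirical distributions of play in the blocks of rounds $1,\dots,N$ and $N+1,\dots,2N$. Let $\pi$ and $\pi'$ be their marginals on player 1's actions. The sum in the theorem equals $\Phi(X,Y)$, so it remains to bound the probability that (5) fails.

The vectors $d^\tau=\delta_{a_1^\tau}\otimes(\delta_{a_2^\tau}-m^\tau)$ have mean zero given the past and $a_1^\tau$, so they are orthogonal in $L^2$. Also $\|d^\tau\|_2^2=1/2$. Their average over either block therefore has mean squared norm $1/(2N)$. By Markov's inequality, both averages have Euclidean norm at most $r/2$, except on an event of probability at most

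$$
2\cdot\frac{1/(2N)}{r^2/4}=\frac4{r^2N}\le T^{-k}.
$$

Throughout the second block $m^\tau=e$, so the second average is exactly $Y-\pi'\otimes e$. In the first block, $m^\tau=o$ whenever $\tau>2T^k$. Since $\|e-o\|_2=1$, the first average differs from $X-\pi\otimes o$ by at most $2T^k/N=2/T\le r/2$ in Euclidean norm. Thus (5) holds outside the exceptional event.

Since $\sum_kT^{-k}<\infty$, the almost-sure statement follows from the Borel–Cantelli lemma. ∎
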